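\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage{hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\X}{\mathscr X}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Convergence to the graphon Hawkes process]{A short proof of annealed and quenched convergence\\ to the graphon Hawkes process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The central result of Baars, Laeven and Mandjes on the graphon Hawkes process states that it is the limit of $d$-variate Hawkes processes as $d\to\infty$, both on weighted graphs (the \emph{annealed} case) and on sampled graphs (the \emph{quenched} case).
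We give a short proof of both statements.
All processes select their events from one labeled tree, and the proof reduces to a union bound over a finite subtree.
No operator theory or Poincar\'e inequality is used, and the original hypotheses of bounded variation and of spectral radius below one are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Hawkes processes (\cite{Hawkes}) describe streams of events, such as earthquakes, neuronal spikes or infections, in which each event raises the rate of later ones.
If events have a location, one can cut space into $d$ cells and use a $d$-variate process, or one can keep the continuum of locations.
The two descriptions ought to agree when the cells are small.

Baars, Laeven and Mandjes \cite{BLM} made this precise.
They introduced the \emph{graphon Hawkes process}, in which a graphon $W(x,y)$ governs the influence of location $y$ on location $x$.
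Their central result, \cite{BLM}, Theorems~2 and~3, says that averaging the parameters over $d$ cells gives processes that converge to the graphon Hawkes process, uniformly on compact sets in probability.
The averages of $W$ serve as edge weights in the \emph{annealed} case and as edge probabilities in the \emph{quenched} case.

Neighboring results are of a different kind.
In the mean-field limits of \cite{AN,DFH}, the total event rate grows with $d$ and the limiting intensity is deterministic.
In \cite{Davis}, the intensity of a marked Hawkes process is approximated in $L^1$ by multivariate intensities along one fixed realization.
The recent paper \cite{BLM2} treats estimation for the graphon model.
We know of no proof of the convergence result other than that in \cite{BLM}.

That proof lets the two processes separate, and then counts the descendants of every discrepancy.
It therefore needs the approximating processes to be stable, uniformly in $d$.
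This is obtained by perturbing resolvents and estimating powers of integral operators (\cite{BLM}, Lemma~2), which in turn rests on a Poincar\'e inequality for functions of bounded variation (\cite{BLM}, Lemma~3).
Three kinds of discrepancy are then bounded, and a conditioning argument is added for the quenched case.

In the present note, nothing that happens after a discrepancy has to be estimated.
Section~\ref{sec:def} recalls the model.
In Section~\ref{sec:tree}, we give a time and a location, independent of $d$, to each vertex of a fixed countable tree; a Hawkes process is then a rule for selecting vertices.
In Section~\ref{sec:conv}, we note that the approximate rule and the limiting rule agree at any fixed vertex with probability tending to one, and that only finitely many vertices matter (Proposition~\ref{prop:main}).
The annealed and quenched results, Theorems~\ref{thm:ann} and~\ref{thm:que}, both follow from this.
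They contain Theorems~2 and~3 of \cite{BLM} and hold under fewer hypotheses.

The tools are classical.
The branching description is due to Hawkes and Oakes \cite{HO}, and the selection of Poisson points below a graph is the thinning method of \cite{LS,BM}.
The tree is that of Ulam and Harris; see \cite{Janson}, \S6, for vertexwise convergence of its subtrees, and \cite{CL,Leblanc} for its use with Hawkes processes.
Building all finite models from their branching limit, so that they agree with it until a label is repeated, is the method of Ball and Donnelly \cite{BD} for epidemics.
The observation that events eventually fall in distinct cells already underlies the quenched proof in \cite{BLM}.
Our contribution is the coupling that combines these ideas, including the construction \eqref{eq:graph} of the random graph.

\subsection*{Conventions}
We write $|\X|$ for the Lebesgue measure of $\X$, $\#$ for cardinality, and $\|f\|_1$ for the $L^1$-norm of $f$ on its domain.
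Three standard facts on Poisson processes are used (\cite{Kingman}, Chapters~2, 3 and~5).
Attaching i.i.d.\ marks of law $\nu$ to a Poisson process of intensity $\mu$ gives one of intensity $\mu\otimes\nu$.
Restrictions and projections are Poisson, with the restricted or projected intensity, provided the latter is $\sigma$-finite.
The sum of a function $f\geq0$ over the points has mean $\int f\dd\mu$ (Campbell's formula).

\subsection*{Appendix}
Two routine lemmas are proved in the appendix.

\section{Definition of the process}\label{sec:def}

Fix a time horizon $T\in(0,\infty)$.
All processes are linear and start from an empty history.

\begin{assumption}\label{ass:model}
The set $\X\subset\mathbb R^m$ is compact, with $|\X|>0$.
The functions $\lambda_\infty\in L^1(\X)$ and $h\in L^1[0,T]$ are nonnegative, and $W:\X^2\to[0,1]$ is measurable.
The random field $B=(B_{xy})_{x,y\in\X}$ is nonnegative and jointly measurable, and $\E[B_{xy}]\leq C_B<\infty$ for all $x,y$.
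\end{assumption}

This covers the setting of \cite{BLM}, Theorems~2 and~3, where $\X$ is a hyperrectangle.
Nonnegativity and joint measurability are implicit there, since the parameters serve as Poisson intensities and $B$ is integrated over $\X^2$.
As in \cite{BLM}, a bounded graphon is normalized by passing from $(W,B)$ to $(W/c,cB)$.
This leaves event times and locations unchanged, and changes the metric \eqref{eq:metric} below by at most a constant factor.

\begin{definition}[Cluster representation; \cite{BLM}, Definition~3]\label{def:process}
The \emph{graphon Hawkes process} $N$ with parameters $(\lambda_\infty,B,W)$ is the union of the following generations of marked events.
\begin{enumerate}[label=(\roman*)]
\item The immigrants form a Poisson process on $[0,T]\times\X$ of intensity $\lambda_\infty(x)\dd t\dd x$.
\item Each event receives an independent copy of $B$ as its mark.
\item Given all generations so far, the events $(s,y,b)$ of the latest one have independent Poisson processes of children on $[s,T]\times\X$, of intensity $b_{xy}W(x,y)h(t-s)\dd t\dd x$.
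\end{enumerate}
\end{definition}

Adding up the rates of these Poisson streams gives the conditional intensity density
\[
\lambda_t(x)=\lambda_\infty(x)+\sum_{(s,y,b)\in N,\ s<t}b_{xy}W(x,y)h(t-s).
\]
A conditional intensity determines the law of a marked point process (\cite{DVJ}, Proposition~7.3.IV), so this formula defines the same process.

\section{Construction and nonexplosion}\label{sec:tree}

Let $\mathbb U:=\bigcup_{n\geq0}\mathbb N^n$ be the tree of finite words in $\mathbb N=\{1,2,\ldots\}$.
Its root is the empty word $\varnothing$, and the children of $u$ are the words $uk$, $k\in\mathbb N$.
Write $|v|$ for the length of $v$ and $v^-$ for its parent.
To each $v\neq\varnothing$ attach the following variables, all independent:
\[
\tau_v\sim\mathrm{Uni}[0,T],\qquad x_v\sim\mathrm{Uni}(\X),\qquad E_v\sim\mathrm{Exp}(\text{rate }T|\X|),\qquad U_v\sim\mathrm{Uni}(0,1),\qquad B^v\sim B.
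\]
Define heights by $r_{uk}:=E_{u1}+\cdots+E_{uk}$, and times by $t_\varnothing:=0$ and $t_v:=t_{v^-}+\tau_v$.
Almost surely, the times $t_v$ are distinct, and so are the locations $x_v$.
For each $u$,
\[
\Pi_u:=\{(\tau_v,x_v,r_v,U_v):v^-=u\}
\]
is a Poisson process of unit intensity on $[0,T]\times\X\times[0,\infty)\times(0,1)$.

We select children in two stages.
The first does not involve $W$: the \emph{candidates} of $u$ are
\begin{equation}\label{eq:cand}
C_u:=\{v:v^-=u,\ r_v<g_u(\tau_v,x_v)\},\qquad
g_u(s,x):=\begin{cases}\lambda_\infty(x),&u=\varnothing,\\ h(s)B^u_{xx_u},&u\neq\varnothing.\end{cases}
\end{equation}
In the second, $W$ is the success probability of a \emph{coin}:
\begin{equation}\label{eq:coin}
\xi_v:=\mathbf 1\{U_v<W(x_v,x_{v^-})\}\quad\text{if }|v|\geq2,\qquad \xi_v:=1\quad\text{if }|v|\leq1.
\end{equation}
For any families of candidates $C=(C_u)$ and coins $\xi=(\xi_v)$, let $V(C,\xi)$ be the smallest set $V\subset\mathbb U$ that contains $\varnothing$ and satisfies
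\[
u\in V,\quad v\in C_u,\quad t_v\leq T,\quad \xi_v=1\qquad\Longrightarrow\qquad v\in V.
\]

\begin{lemma}\label{lem:law}
Under Assumption~\ref{ass:model}, $N:=\{(t_v,x_v,B^v):v\in V(C,\xi),\ v\neq\varnothing\}$ is a graphon Hawkes process with parameters $(\lambda_\infty,B,W)$.
\end{lemma}

\begin{proof}
Condition on the variables attached to words of length at most $n\geq1$.
They determine the first $n$ generations, while the $\Pi_u$ with $|u|=n$ remain independent Poisson processes.
If such a word $u$ is selected, its selected children are the points $(s,x,r,w)\in\Pi_u$ with
\[
s\leq T-t_u,\qquad r<h(s)B^u_{xx_u},\qquad w<W(x,x_u).
\]
Integrating out $r$ and $w$ gives the intensity in Definition~\ref{def:process}(iii).
The marks of these children play no part in their selection, which gives (ii).
The same computation at the root gives (i).
\end{proof}

Let $F:=V(C,1)$ be the tree obtained when every coin equals $1$.
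It contains $V(C,\xi)$.

\begin{lemma}\label{lem:finite}
Under Assumption~\ref{ass:model}, $F$ is a.s.\ finite.
\end{lemma}

This is the usual first-moment bound on a bounded time interval; see the appendix.

\section{Convergence of the multivariate processes}\label{sec:conv}

We first recall the mode of convergence and the prelimit, then prove one comparison result, and apply it to the annealed and the quenched case.

\subsection{Definitions and assumptions}

Let $M,N$ be finite sets of marked events, each with distinct event times.
The metric of \cite{BLM}, Definition~5, is
\begin{equation}\label{eq:metric}
\mathfrak d(M,N):=\sum_{\substack{(t,y,b)\in M\\(t,y',b')\in N}}\big(\|y-y'\|+\|b_{\cdot y}-b'_{\cdot y'}\|_1\big)
+\sum_{(t,y,b)\text{ unmatched}}\big(1+\|y\|+\|b_{\cdot y}\|_1\big),
\end{equation}
where an event of either process is unmatched if the other has no event at the same time.
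Let $N_A$ consist of the events of $N$ located in $A$, and put
\[
\mathfrak d^*(M,N):=\sup_{A\subset\X}\mathfrak d(M_A,N_A),
\]
which is a maximum of finitely many numbers.
Convergence $N^d\stackrel{\mathrm{ucp}}{\longrightarrow}N$, in the sense of \cite{BLM}, Definition~4, requires suprema of $\mathfrak d(N^d_A,N_A)$ over compact convex sets $A$ to tend to $0$ in probability.
It is thus implied by $\mathfrak d^*(N^d,N)\to0$ in probability.
As in \cite{BLM}, the processes are specified by their laws, and coupling them is part of the proof.

\begin{assumption}\label{ass:part}
For each $d\in\mathbb N$, $\mathcal P^d$ is a partition of $\X$ into Borel cells $\X^d_1,\ldots,\X^d_d$ of positive measure, and $\mathrm{mesh}(\mathcal P^d):=\max_i\mathrm{diam}(\X^d_i)\to0$ as $d\to\infty$.
\end{assumption}

\subsection{Prelimit model}

Let $P_d$ replace a function on $\X$ by its average on each cell $\X_i^d$, and a function on $\X^2$ by its average on each $\X_i^d\times\X_j^d$.
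Write $W^d_{ij}$ for the value of $P_dW$ on $\X_i^d\times\X_j^d$.
The two prelimits of \cite{BLM}, \S4.2, are as follows.
\begin{itemize}
\item The \emph{annealed} process $\tilde N^d$ has parameters $(P_d\lambda_\infty,P_dB,P_dW)$.
\item Let $Z^d_{ij}\sim\mathrm{Bernoulli}(W^d_{ij})$, $1\leq i,j\leq d$, be independent, and let $Z^d$ be the function equal to $Z^d_{ij}$ on $\X_i^d\times\X_j^d$. Given $Z^d$, the \emph{quenched} process $\bar N^d$ has parameters $(P_d\lambda_\infty,P_dB,Z^d)$.
\end{itemize}
These parameters satisfy Assumption~\ref{ass:model}.
They are constant on cells, so the counts in the cells form $d$-variate Hawkes processes.

On the tree, both prelimits will have the same candidates.
Define $g^d_u$ and $C^d_u$ by \eqref{eq:cand}, with $P_d\lambda_\infty$ and $P_dB^u$ in place of $\lambda_\infty$ and $B^u$.
For any family of coins $\zeta=(\zeta_v)$, put
\[
N^d[\zeta]:=\{(t_v,x_v,P_dB^v):v\in V(C^d,\zeta),\ v\neq\varnothing\}.
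\]

\subsection{Technical results}

The only analytic input is the following familiar fact, proved in the appendix.

\begin{lemma}\label{lem:avg}
Under Assumptions~\ref{ass:model} and~\ref{ass:part}, as $d\to\infty$,
\[
\|P_d\lambda_\infty-\lambda_\infty\|_1+\|P_dW-W\|_1+\E\|P_dB-B\|_1\to0.
\]
\end{lemma}

The next result reduces both theorems to a statement about a single coin.

\begin{proposition}\label{prop:main}
Under Assumptions~\ref{ass:model} and~\ref{ass:part}, let $\xi^d=(\xi^d_v)_{v\in\mathbb U}$ be any $\{0,1\}$-valued random variables such that $\Prob(\xi_v^d\neq\xi_v)\to0$ for each fixed $v$.
Then $\mathfrak d^*(N^d[\xi^d],N)\to0$ in probability.
\end{proposition}

\begin{proof}
We define an error at each word, show that the sum of the errors over $F$ tends to $0$, and bound $\mathfrak d^*$ by this sum.
Put $\Delta^d_\varnothing:=0$ and $\Delta^d_u:=\|(P_dB^u)_{\cdot x_u}-B^u_{\cdot x_u}\|_1$ for $u\neq\varnothing$, and let
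\[
e^d_u:=\Delta^d_u+\#(C^d_u\,\triangle\,C_u)+|\xi^d_u-\xi_u|,\qquad R_d:=\sum_{u\in F}e^d_u.
\]

Fix $u\neq\varnothing$.
Since $x_u$ is uniform and independent of $B^u$, we have $\E\Delta^d_u=\E\|P_dB-B\|_1/|\X|$.
The set $C^d_u\,\triangle\,C_u$ corresponds to the points of $\Pi_u$ with height between $g_u$ and $g^d_u$.
As $\Pi_u$ is independent of $(x_u,B^u)$,
\[
\E\,\#(C^d_u\,\triangle\,C_u)=\E\|g^d_u-g_u\|_1=\|h\|_1\,\E\Delta^d_u.
\]
At the root, this expected number is $T\|P_d\lambda_\infty-\lambda_\infty\|_1$.
By Lemma~\ref{lem:avg} and the hypothesis on the coins, $e^d_u\to0$ in probability for every $u\in\mathbb U$.
For $\delta>0$ and any finite deterministic $J\subset\mathbb U$,
\[
\Prob(R_d>\delta)\leq\Prob(F\not\subset J)+\Prob\Big(\sum_{u\in J}e^d_u>\delta\Big).
\]
The last term tends to $0$ as $d\to\infty$, and $\Prob(F\not\subset J)\to0$ as $J\uparrow\mathbb U$ by Lemma~\ref{lem:finite}.
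Hence $R_d\to0$ in probability.

Suppose that $R_d<1$.
The integer terms in $R_d$ then vanish, so $C^d_u=C_u$ and $\xi^d_u=\xi_u$ for all $u\in F$.
If $u$ belongs to both $V(C,\xi)$ and $V(C^d,\xi^d)$, then $u\in F$, so its candidates are the same in both trees.
Those with $t_v\leq T$ lie in $F$, so their coins are the same too.
By induction on the generation, $V(C^d,\xi^d)=V(C,\xi)$.
The two processes therefore differ only in their marks, and \eqref{eq:metric} gives
\[
\mathfrak d^*(N^d[\xi^d],N)\leq\sum_{u\in F}\Delta^d_u\leq R_d\qquad\text{on }\{R_d<1\}.\qedhere
\]
\end{proof}

\subsection{Annealed case}

\begin{theorem}\label{thm:ann}
Under Assumptions~\ref{ass:model} and~\ref{ass:part}, the processes $N$ and $\tilde N^d$, $d\in\mathbb N$, can be realized on one probability space so that $\mathfrak d^*(\tilde N^d,N)\to0$ in probability.
In particular, $\tilde N^d\stackrel{\mathrm{ucp}}{\longrightarrow}N$.
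\end{theorem}

\begin{proof}
Define coins $\tilde\xi^d$ by \eqref{eq:coin}, with $P_dW$ in place of $W$.
By Lemma~\ref{lem:law}, $\tilde N^d:=N^d[\tilde\xi^d]$ is the annealed process.
For $|v|\geq2$, the pair $(x_v,x_{v^-})$ is uniform on $\X^2$ and independent of $U_v$, so
\begin{equation}\label{eq:anncoin}
\Prob(\tilde\xi^d_v\neq\xi_v)=\|P_dW-W\|_1/|\X|^2\to0.
\end{equation}
Now apply Proposition~\ref{prop:main}.
\end{proof}

\begin{remark}
Only the average error over the location $y$ of the parent enters this proof.
The argument in \cite{BLM} uses $\sup_y\|P_dW(\cdot,y)-W(\cdot,y)\|_1\to0$, which needs regularity in $y$ beyond what is assumed there.
For example, let $W(x,y)=\mathbf 1\{y\leq c\}$ on $[0,1]^2$, with $c\in(0,1)$ irrational, and take $d$ equal intervals.
Each $W(\cdot,y)$ has variation $0$, but the cell containing $c$ keeps the supremum at least $1/2$ for every $d$.
Theorem~\ref{thm:ann} covers such graphons.
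\end{remark}

\subsection{Quenched case}

Here all parent--child pairs that join the same two cells, in the same direction, must share one coin.
We let them use the coin of the first such pair.

\begin{theorem}\label{thm:que}
Under Assumptions~\ref{ass:model} and~\ref{ass:part}, the process $N$ and the pairs $(Z^d,\bar N^d)$, $d\in\mathbb N$, can be realized on one probability space so that $\mathfrak d^*(\bar N^d,N)\to0$ in probability.
In particular, $\bar N^d\stackrel{\mathrm{ucp}}{\longrightarrow}N$.
As in \cite{BLM}, the probability includes the randomness of the graph.
\end{theorem}

\begin{proof}
We define the graph, check the laws, and compare the coins.
Fix an enumeration of the words of length at least $2$.
Let $v_d(i,j)$ be the first such word $v$ with $(x_v,x_{v^-})\in\X^d_i\times\X^d_j$.
It exists a.s., because the pairs $(x_{k1},x_k)$, $k\in\mathbb N$, are i.i.d.\ and uniform on $\X^2$.
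Set
\begin{equation}\label{eq:graph}
Z^d_{ij}:=\mathbf 1\{U_{v_d(i,j)}<W^d_{ij}\},\qquad
\bar\xi^d_v:=\begin{cases}Z^d(x_v,x_{v^-}),&|v|\geq2,\\1,&|v|\leq1,\end{cases}
\qquad \bar N^d:=N^d[\bar\xi^d].
\end{equation}

Let $\mathcal G$ be generated by all variables on the tree other than the $U_v$.
The $d^2$ words $v_d(i,j)$ are distinct and $\mathcal G$-measurable.
Given $\mathcal G$, the $Z^d_{ij}$ are therefore independent $\mathrm{Bernoulli}(W^d_{ij})$ variables.
So $Z^d$ has the required law and is independent of $\mathcal G$.
For a fixed $\{0,1\}$-valued graphon $z$, the coin \eqref{eq:coin} at $|v|\geq2$ is simply $z(x_v,x_{v^-})$.
The process that Lemma~\ref{lem:law} constructs for $(P_d\lambda_\infty,P_dB,z)$ is thus $\mathcal G$-measurable, and it equals $\bar N^d$ on $\{Z^d=z\}$.
Conditioning on that event does not change its law, so $\bar N^d$ is the quenched process.

Finally, fix $v$ with $|v|\geq2$.
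Only finitely many words precede $v$ in the enumeration, and a.s.\ their locations differ from $x_v$.
Since $\mathrm{mesh}(\mathcal P^d)\to0$, for all large $d$ none of these locations is in the cell of $x_v$.
Then $v$ is the first word for its own pair of cells, so that $\bar\xi^d_v=\tilde\xi^d_v$.
Together with \eqref{eq:anncoin}, this gives $\Prob(\bar\xi^d_v\neq\xi_v)\to0$, and Proposition~\ref{prop:main} applies.
\end{proof}

\begin{remark}
The graph in \eqref{eq:graph} is not independent of $N$, and no coupling that gives ucp convergence can avoid this in general.
Take $\X=[0,1]$ with $d$ equal intervals, $T=1$, $\lambda_\infty=B=h=1$ and $W=1/2$.
For $a\in\{0,1\}$, let $p_a(M)$ be the probability that $M$ has exactly two events $(s_1,y_1),(s_2,y_2)$, with $s_1<s_2$, and that $Z^d(y_2,y_1)=a$.
Given $Z^d=z$, the density of this configuration for $\bar N^d$ is
\[
\big(1+z(y_2,y_1)\big)\exp\Big(-1-\sum_{k=1}^2(1-s_k)\int_0^1z(x,y_k)\dd x\Big).
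\]
All graphs are equally likely, so switching one edge shows that $p_1(\bar N^d)\geq2e^{-2/d}p_0(\bar N^d)$.
If $Z^d$ were independent of $N$, then $p_0(N)=p_1(N)=p$ for a constant $p>0$.
A small interval separates distinct locations, so ucp convergence forces equal times and locations with probability tending to one.
This would give $p\geq2p$, a contradiction.
\end{remark}

\section{Concluding remarks}

Both convergence theorems follow from the $L^1$-convergence of cell averages and the finiteness of one tree.
We close with two comments on scope.
\begin{itemize}
\item Stability is not needed because the horizon $T$ is fixed. We make no claim about long-time behavior, which is the subject of separate results in \cite{BLM}, Sections~5 and~6.
\item The construction relies on the branching structure. Like Theorems~2 and~3 of \cite{BLM}, it concerns linear processes only.
\end{itemize}

\section*{Appendix: Relegated proofs of Sections~\ref{sec:tree} and~\ref{sec:conv}}

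\begin{proof}[Proof of Lemma~\ref{lem:finite}]
By dominated convergence, we can choose $\theta>0$ such that
\[
q:=C_B|\X|\int_0^Te^{-\theta s}h(s)\dd s<1.
\]
Let $S_n:=\sum_{v\in F,\,|v|=n}e^{-\theta t_v}$, so that $\E S_1\leq T\|\lambda_\infty\|_1$.
For $u\neq\varnothing$, the mark $B^u$, the process $\Pi_u$ and the triple $(\mathbf 1\{u\in F\},t_u,x_u)$ are independent.
By Campbell's formula, the conditional mean of $\sum_{v\in C_u}e^{-\theta\tau_v}$ given this triple is at most $q$.
Summing over $|u|=n$ gives $\E S_{n+1}\leq q\,\E S_n$ for $n\geq1$.
Since $t_v\leq T$ on $F$,
\[
\E\,\#F\leq1+e^{\theta T}\sum_{n\geq1}\E S_n\leq1+\frac{e^{\theta T}\,T\|\lambda_\infty\|_1}{1-q}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avg}]
Let $f$ be integrable and $\varphi$ continuous, both on $\X$ or both on $\X^2$.
Averaging does not increase the $L^1$-norm, so
\[
\|P_df-f\|_1\leq2\|f-\varphi\|_1+\|P_d\varphi-\varphi\|_1.
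\]
The last term tends to $0$, since $\varphi$ is uniformly continuous and $\mathrm{mesh}(\mathcal P^d)\to0$.
Continuous functions are dense in $L^1$, so $\|P_df-f\|_1\to0$.
This applies to $\lambda_\infty$, to $W$, and to almost every realization of $B$, because $\E\|B\|_1\leq C_B|\X|^2$.
As $\|P_dB-B\|_1\leq2\|B\|_1$, dominated convergence gives $\E\|P_dB-B\|_1\to0$.
\end{proof}

\end{document}
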